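\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathsf{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Hi}{\mathsf{H}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\CEM}{\mathsf{CEM}}
\newcommand{\rC}{(\mathsf{C})}
\newcommand{\rM}{(\mathsf{M})}
\newcommand{\size}{\mathsf{size}}
\newcommand{\cto}{\Rightarrow}

\title{Generic Modal Cut Elimination by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pattinson and Schr\"oder's criterion for cut
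elimination in modal sequent calculi. One minimal counterexample argument
treats weakening, inversion, contraction and cut together, without
examining pairs of propositional inferences. The published statement of the
criterion omits three provisos. We show that it is false without any one of
them, and prove it, in a more general form, with them. Cut elimination for
the eight extensions of the conditional logic $\CK$ by identity, modus
ponens and conditional excluded middle then follows, exactly as originally
stated, from a single verification.
\end{abstract}

\section{Introduction}

Proofs of cut elimination for modal logics tend to repeat the same
propositional reasoning around a small modal core. Pattinson and
Schr\"oder~\cite{PS11} isolated this core in the notion of
\emph{absorption}: an application of cut, or of a structural rule, to
conclusions of modal rules can be traded for applications to their premises.
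Their main theorem \cite[Theorem~4.6]{PS11} says that cut is admissible
whenever the modal rules are absorbing. Its proof has two stages. The
structural rules are first shown to be admissible. A double induction then
runs through the possible pairs of inferences above a cut, treating a
selection of the cases explicitly.

We replace both stages by one argument, given in full in
Theorem~\ref{thm:main}. Rank all instances of the structural rules and of
cut, and take a least one that is not admissible. By inversion, it is
neither a contraction on a compound formula nor a cut on anything but a
variable or a modal formula. Each of its premises can then be examined on its
own, and turns out to come from a modal rule. This is the situation that
absorption excludes.

The theorem of~\cite{PS11} cannot be proved word for word, because with the
definitions printed there it is false. Those definitions allow a cut, and
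also a contraction, to be traded for one on a larger formula, and they omit
the inversion that deletes $\bot$. Proposition~\ref{prop:counter} gives a
counterexample for each of these three points. We prove the theorem with
these points corrected (Corollary~\ref{cor:ps}). No cut elimination result
for a concrete logic in~\cite{PS11} is lost. In particular we recover,
with no added hypothesis, the theorem on conditional logics
\cite[Theorem~6.13]{PS11}, and one absorption proof takes the place of the
eight given there. The paper is self-contained.

\paragraph{Related work}
The calculi, the idea of absorption and the individual proof
transformations for conditional rules are due to Pattinson and Schr\"oder.
They also suggest allowing smaller structural inferences anywhere in an
absorbing derivation \cite[Remark~4.4]{PS11}, as we do. Induction on formula
size and proof height goes back to Gentzen~\cite{Gen35}. Reducing cuts by
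inversion is familiar from Sch\"utte~\cite{Sch50} and Tait~\cite{Tai68},
and reducing contractions by inversion is standard for $\mathbf{G3}$
systems~\cite{TS00}. A recent reduction of cuts to atomic and modal
formulas, for one particular logic, appears in~\cite{Kus26}. Our
contribution is to arrange these devices in one induction that works for
arbitrary rule sets, together with the counterexamples and the uniform
treatment of the conditional rules. Lellmann and Pattinson~\cite{LP11,LP13}
obtain general cut elimination theorems for rules of prescribed formats; no
format is assumed here. Labelled calculi for conditional logics are studied
in~\cite{OPS07}, and calculi from~\cite{PS11} are used for uniform
interpolation in~\cite{AIJ22}.

\section{Preliminaries and Notation}

Fix a set of modal operators $\heartsuit$, each with an arity. Formulas are
given by
\[ A,B ::= \bot \mid p \mid \neg A \mid A\land B \mid
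   \heartsuit(A_1,\dots,A_n), \]
where $p$ ranges over variables; the other connectives are abbreviations.
We write $\size(A)$ for the number of nodes in the syntax tree of $A$, and
\emph{smaller} always refers to size. A \emph{sequent} is a finite multiset
of formulas, read disjunctively. A comma denotes multiset union.

Variables and formulas $\heartsuit(A_1,\dots,A_n)$ are \emph{prime}. The
\emph{compound} formulas are the following, and each has zero, one or two
sequents as its \emph{components}:
\[
\begin{array}{l|c|c|c|c}
\text{formula} & \neg\bot & \neg\neg A & \neg(A\land B) & A\land B\\ \hline
\text{components} & \text{none} & \{A\} & \{\neg A,\neg B\} &
  \{A\}\text{ and }\{B\}
\end{array}
\]
Every formula in a component of $F$ is smaller than $F$. The formulas that
are not compound are $\bot$, the prime formulas and their negations. A
sequent $\Gamma$ is \emph{tautologous} if $\bigvee\Gamma$ is a tautology
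when prime formulas are read as variables.

\section{Modal Deduction Systems}

A \emph{rule} $\Gamma_1\ \dots\ \Gamma_n/\Gamma_0$ consists of $n\geq0$
premises and a conclusion, all of them sequents. Rules contain no
metavariables; a schema stands for the set of its instances. The next two
systems are those of~\cite{PS11}.

\begin{defn}
Let $\R$ be a set of rules. The Gentzen system $\G\R$ has the \emph{axioms}
$\Gamma,A,\neg A$, the rules in $\R$, and the \emph{propositional rules}
\[ \frac{\Gamma,\Phi\quad\text{for each component $\Phi$ of $F$}}
        {\Gamma,F}\qquad(F\text{ compound}). \]
In particular, $\Gamma,\neg\bot$ is derived by a propositional rule without
premises. The Hilbert system $\Hi\R$ has all substitution instances of
tautologies, modus ponens, and the inference from
$\bigvee\Gamma_1,\dots,\bigvee\Gamma_n$ to $\bigvee\Gamma_0$ for each rule
$\Gamma_1\ \dots\ \Gamma_n/\Gamma_0$ in $\R$.
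\end{defn}

\begin{lem}\label{lem:taut}
Every tautologous sequent follows by propositional rules from axioms
$\Gamma,P,\neg P$ with $P$ prime.
\end{lem}
\begin{proof}
Apply propositional rules backwards. This keeps sequents tautologous, and it
terminates because each application replaces a formula by at most two
smaller ones. A tautologous sequent without compound formulas contains a
prime formula and its negation.
\end{proof}

We therefore use only axioms with $P$ prime from now on. \emph{Derivable}
means derivable in $\G\R$, and the \emph{height} $h(\Gamma)$ of a derivable
sequent is the least height of a derivation of it.

\section{Generic Modal Cut Elimination}

We first put the inferences to be eliminated on a common scale.

\begin{defn}
A \emph{step} is an instance of one of the following schemas, and has the
ordinal \emph{rank} shown.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
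\text{weakening} & \text{inversion} & \text{contraction on }A
  & \text{cut on }A\\[1ex]
\dfrac{\Gamma}{\Gamma,A} &
\dfrac{\Gamma,F}{\Gamma,\Phi}\quad\dfrac{\Gamma,\bot}{\Gamma} &
\dfrac{\Gamma,A,A}{\Gamma,A} &
\dfrac{\Gamma,A\quad\Delta,\neg A}{\Gamma,\Delta}\\[2.5ex]
0 & 0 & \size(A) & \omega+\size(A)
\end{array}
\]
Here $\Phi$ is a component of $F$, and $\Gamma,\Delta$ form the
\emph{context}. Steps other than cuts are \emph{structural}. A step is
\emph{elementary} unless it is a contraction on a compound formula or a cut
on a formula that is not prime. It is \emph{admissible} if its conclusion is
derivable whenever its premises are.
\end{defn}

\begin{defn}\label{def:abs}
Let $s$ be a step whose premises are the conclusions of rules
$r_1,\dots,r_k\in\R$, so that $k=2$ for a cut and $k=1$ otherwise. A step
$t$ of the same rank \emph{lies above} $s$ if
\begin{enumerate}[$\bullet$]
\item each premise of $t$ is a premise of some $r_i$, or
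\item $k=2$ and, for $\{i,j\}=\{1,2\}$, one premise of $t$ is a premise of
  $r_i$, while the other is the conclusion of $r_j$ or of another rule in
  $\R$ with the same premises as $r_j$.
\end{enumerate}
The set $\R$ \emph{absorbs} $s$ if, for every such choice of
$r_1,\dots,r_k$, the conclusion of $s$ can be derived from the premises of
the $r_i$ using $\G\R$, steps of lower rank than $s$, and steps that lie
above $s$. It is \emph{absorbing} if it absorbs every elementary step.
\end{defn}

\begin{thm}\label{thm:main}
If $\R$ is absorbing, then weakening, inversion, contraction and cut are
admissible in $\G\R$. More generally, this holds if each elementary step is
absorbed or admissible.
\end{thm}

\begin{proof}
For a step with derivable premises, let its \emph{weight} be the sum of
$2^{h(\Gamma)}$ over its premises $\Gamma$. Suppose that some step is not
admissible. Choose such a step $s$ of least rank and, subject to that, of
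least weight. Its premises are derivable and its conclusion is not. Fix a
derivation of least height for each premise.

\smallskip
\emph{(1) The step $s$ is elementary.} Otherwise we can derive its
conclusion with steps of lower rank, which are admissible. Indeed, if $F$ is
compound, then from $\Gamma,F,F$ two inversions give $\Gamma,\Phi,\Phi$ for
each component $\Phi$, smaller contractions give $\Gamma,\Phi$, and the
propositional rule gives $\Gamma,F$. For a cut between $\Gamma,A$ and
$\Delta,\neg A$ with $A$ not prime:
\begin{enumerate}[$\bullet$]
\item if $A=\bot$, invert to $\Gamma$ and weaken;
\item if $A=\neg B$, invert to $\Delta,B$ and cut on $B$;
\item if $A=B\land C$, invert to $\Gamma,B$ and $\Gamma,C$ and
  $\Delta,\neg B,\neg C$, cut on $B$ and on $C$, and contract.
\end{enumerate}

\emph{(2) No premise of $s$ is an axiom.} Suppose that a premise contains
$P$ and $\neg P$ with $P$ prime. The conclusion, not being an axiom, lacks
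one of them. So $s$ is a cut, and since its cut formula is prime, it is a
cut on $P$. The other member of the pair survives, and it is the formula
removed from the other premise. Hence the conclusion follows from that
premise by weakening, which has lower rank, a contradiction.

\smallskip
\emph{(3) No premise of $s$ comes from a propositional rule.} Suppose that
one does, and that the rule introduces $F$. If $F$ is not in the context of
$s$, then by~(1) $s$ is an inversion of $F$, and its conclusion is a premise
of that rule. If $F$ is in the context, write the conclusion of $s$ as
$\Theta,F$. Replacing this $F$ in $s$ by a component $\Phi$ gives a step
with the same rank, derivable premises and smaller weight. So every
$\Theta,\Phi$ is derivable, and hence so is $\Theta,F$. Both cases are
contradictory.

\smallskip
Thus the chosen derivations end in rules $r_1,\dots,r_k\in\R$; let
$h_1,\dots,h_k$ be their heights. The premises of $r_i$ have height less
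than $h_i$, and the conclusion of any rule in $\R$ with those premises has
height at most $h_i$. So every step above $s$ has derivable premises and
smaller weight than $s$. (For a cut between two premises of $r_i$, the
weight is at most $2^{h_i}<2^{h_1}+2^{h_2}$.) Such steps are therefore
admissible, as are all steps of lower rank. By~(1), $\R$ absorbs $s$, so the
conclusion of $s$ is derivable, a contradiction.
\end{proof}

\begin{ex}\label{ex:k4}
The rules $\neg\Pi,\neg\Box\Pi,B\,/\,\neg\Box\Pi,\Box B,\Gamma$ of $K4$,
where $\neg$ and $\Box$ act on each member of the multiset $\Pi$, are
absorbing. Weakenings, and steps that act on a formula in $\Gamma$, are
absorbed by changing $\Gamma$. To contract two copies of $\neg\Box A$ in
$\neg\Box\Pi$, contract $\neg\Box A$ and then $\neg A$ in the premise and
reapply the rule. There remains a cut on $\Box B$ against an instance with
premise $\neg B,\neg\Box B,\neg\Pi',\neg\Box\Pi',D$. Cut this premise
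against $\neg\Box\Pi,\Box B$, a step that lies above the given one. Then cut
on $B$ against $\neg\Pi,\neg\Box\Pi,B$, contract, and apply the rule.
\end{ex}

We now compare Definition~\ref{def:abs} with the hypotheses of
\cite[Definitions~4.1 and~4.5]{PS11}. There, deleting $\bot$ is not a
structural step, and the following is required.
\begin{enumerate}[(PS1)]
\item The result of one structural step on the conclusion of a rule in $\R$
  is derivable in $\G\R$ from results of single structural steps on the
  premises of that rule.
\item The result of a cut on $A$ between the conclusions of two rules in
  $\R$ is derivable in $\G\R$, extended by structural steps and cuts on
  formulas smaller than $A$, from the premises of these rules and the
  results of certain single cuts. These are cuts on an arbitrary formula
  $B$, either between two of the premises, or between the conclusion of one
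  rule and a premise of the other.
\end{enumerate}
(For the last kind of cut, \cite{PS11} places $B$ in the conclusion and
$\neg B$ in the premise. We allow either order. The counterexamples below
use no such cut.) The three provisos are:
\begin{enumerate}[(a)]
\item deleting $\bot$ counts as an inversion;
\item in (PS1), the steps on the premises have no higher rank than the step
  on the conclusion;
\item in (PS2), $\size(B)\leq\size(A)$.
\end{enumerate}

\begin{cor}\label{cor:ps}
If $\R$ satisfies \textup{(PS1)} and \textup{(PS2)} with provisos
\textup{(a)--(c)}, then cut is admissible in $\G\R$. In place of
\textup{(PS1)} and \textup{(b)}, it suffices that the structural steps are
admissible.
\end{cor}
\begin{proof}
Under the provisos, each step used in (PS1) or (PS2) has lower rank than the
step being absorbed or lies above it. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{prop}\label{prop:counter}
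The first statement of Corollary~\ref{cor:ps} is false if any one of the
three provisos is dropped. Each of the counterexamples satisfies the
hypotheses of \textup{\cite[Theorem~4.6]{PS11}} as printed.
\end{prop}
\begin{proof}
Throughout, $p$ is a fixed variable and $\Gamma$ ranges over all sequents.

\emph{Without \textup{(a)}.} Let $\R$ consist of the rules without premises
whose conclusion is $\Gamma,\bot$. Structural steps other than deletion
preserve the presence of $\bot$. So does a cut between two such sequents,
because $\neg A\neq\bot$. Hence (PS1) and (PS2) hold with (b) and (c). Both
$\bot$ and $\neg\bot$ are derivable, but the empty sequent is not, since no
rule has it as its conclusion.

\emph{Without \textup{(b)}.} Let $\R$ consist of the rules
\[ \frac{}{\Gamma,p,\neg\neg p}\qquad
   \frac{\neg\neg p,\neg\neg p}{\Gamma,p,p}\qquad
   \frac{\neg\neg p}{\Gamma,p}. \]
The first rule and a propositional rule give $\neg\neg p,\neg\neg p$, so
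every sequent $\Gamma,p,p$ is derivable. A structural step on a conclusion
of the first kind gives another one, or a sequent $\Gamma,p,p$. A structural
step on a conclusion of the other two kinds gives a sequent containing $p$,
which follows from $\neg\neg p$. In turn, $\neg\neg p$ is a contraction of
the premise of the second rule, and follows from the inversion $p$ of the
premise of the third. This proves (PS1). A cut between two conclusions
leaves a copy of $p$, because $\neg A\neq p$, so its result is a contraction
of a derivable sequent. This proves (PS2) with (c).

Now $\neg(\neg p\land\neg p)$ follows from $\neg\neg p,\neg\neg p$, and
$p,\neg p\land\neg p$ is tautologous. A cut between them gives $p$. But the
sequent $p$ can be inferred only from $\neg\neg p$, and $\neg\neg p$ only
from $p$, so neither is derivable.

\emph{Without \textup{(c)}.} For a unary operator $\Box$, let $\R$ consist
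of the rules
\[ \frac{}{\Gamma,\Box p}\qquad\frac{}{\Gamma,\neg\Box p}\qquad
   \frac{\Box p}{\Gamma,p}\qquad\frac{\neg\Box p}{\Gamma,\neg p}. \]
Their conclusions are exactly the sequents that meet
$X=\{p,\neg p,\Box p,\neg\Box p\}$, and all of these are derivable.
Structural steps preserve meeting $X$, so (PS1) holds with (a) and (b). If
the result of a cut between two conclusions does not meet $X$, it is a cut
on $p$ between the last two rules or on $\Box p$ between the first two. In
the former case, a cut on $\Box p$ between the premises gives the empty
sequent. In the latter, a cut on the smaller formula $p$ between the
derivable sequents $p$ and $\neg p$ does so. Weakening then yields (PS2).
Yet $p$ and $\neg p$ are derivable and the empty sequent is not.
\end{proof}

\begin{rem}
The proof in~\cite{PS11} uses (c) tacitly, when it applies its induction
hypothesis to the cuts on $B$. As for the structural rules, the hypothesis
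in the second statement of Corollary~\ref{cor:ps} is essentially necessary.
Suppose that cut is admissible. Inversions are then cuts against the
tautologous sequents $\Phi,\neg F$ and $\neg\bot$. From $\Gamma,A,A$ we
derive $\Gamma,\neg(\neg A\land\neg A)$, and a cut against
$A,\neg A\land\neg A$ gives $\Gamma,A$. Weakening $\Gamma,B$ by $A$ is a cut
against $\neg B,B,A$. So among calculi that do not derive the empty sequent,
no other correction of (PS1) could cover more rule sets.
\end{rem}

\section{Equivalence of Hilbert and Gentzen Systems}

The comparison with Hilbert systems \cite[Theorem~5.3]{PS11} follows
directly, and does not need $\R$ to be closed under substitution.

\begin{thm}\label{thm:hilbert}
If $\R$ is absorbing, then $\G\R\vdash\Gamma$ iff
$\Hi\R\vdash\bigvee\Gamma$.
\end{thm}
\begin{proof}
From left to right, use induction on derivations. For the converse, all
steps are admissible by Theorem~\ref{thm:main}. By Lemma~\ref{lem:taut} and
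cut, $\Gamma$ is derivable whenever $A_1,\dots,A_n$ are each derivable and
$\neg A_1,\dots,\neg A_n,\Gamma$ is tautologous. Hence the derivable
formulas include the instances of tautologies and are closed under modus
ponens, and $\Gamma$ is derivable if $\bigvee\Gamma$ is. Conversely, if
$\Gamma$ is derivable then so is $\bigvee\Gamma$: weaken by
$\bigvee\Gamma$, and remove each $B\in\Gamma$ by a cut against
$\neg B,\bigvee\Gamma$ and a contraction. So the derivable formulas are
closed under all inferences of $\Hi\R$, and the claim follows.
\end{proof}

\section{Applications: Conditional Logics}

Let the only modal operator be a binary conditional $\cto$. The logic
$\CK$~\cite{Che80} is given by the Hilbert rules
\[ (\mathsf{RCEA})\ \frac{A\leftrightarrow A'}
     {(A\cto B)\leftrightarrow(A'\cto B)}\qquad
   (\mathsf{RCK})\ \frac{B_1\land\dots\land B_n\to B}
     {(A\cto B_1)\land\dots\land(A\cto B_n)\to(A\cto B)} \]
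where $n\geq0$. Fix an extension $\Lo$ of $\CK$ by any subset of the axioms
\[ (\ID)\ A\cto A\qquad(\MP)\ (A\cto B)\to(A\to B)\qquad
   (\CEM)\ (A\cto B)\lor(A\cto\neg B). \]

A \emph{conditional literal} $\ell$ is a \emph{positive} formula $A\cto B$
or a \emph{negative} formula $\neg(A\cto B)$. We put $a(\ell)=A$, and
$c(\ell)=B$ or $c(\ell)=\neg B$ respectively. For a multiset $\Sigma$ of
such literals, $c(\Sigma)$ is formed elementwise. Call $\Sigma$
\emph{suitable} if it has at least one positive member, and exactly one
unless $\Lo$ has $\CEM$. Let $[\neg A]$ stand for $\neg A$ if $\Lo$ has
$\ID$, and for the empty sequent otherwise.

\begin{defn}
The rule set $\Lo_s$ contains, for every suitable $\Sigma$, the rules
\[ \rC\quad\frac{\neg a(\ell),a(\ell')\ \ (\ell,\ell'\in\Sigma)\qquad\quad
   [\neg a(\ell)],c(\Sigma)\ \ (\ell\in\Sigma)}{\Sigma,\Gamma}, \]
with \emph{side premises} on the left and \emph{main premises} on the right.
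If $\Lo$ has $\MP$, it also contains
\[ \rM\quad\frac{\Gamma,\ell,a(\ell)\qquad\Gamma,\ell,c(\ell)}
   {\Gamma,\ell} \]
for negative $\ell$, and for positive $\ell$ too if $\Lo$ has $\CEM$ as
well. The displayed $\Sigma$ and $\ell$ in the conclusions are
\emph{principal}.

The rule set $\Lo_g$ is obtained by choosing a positive $\ell_0\in\Sigma$ in
$\rC$ and keeping only the main premise for $\ell_0$ and the side premises
that compare $\ell_0$ with another member of $\Sigma$.
\end{defn}

The sets $\Lo_g$ are exactly the eight rule sets of
\cite[Figures~3 and~4]{PS11}. We reach them through the symmetric sets
$\Lo_s$ because, in the presence of $\CEM$, a direct treatment would cut on
$a(\ell_0)$, which may be larger than the given cut formula.

\begin{prop}\label{prop:cond}
The rule set $\Lo_s$ is absorbing.
\end{prop}
\begin{proof}
A structural step on a conclusion of $\rM$ leaves a copy of $\ell$, so we
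can apply it to both premises and reapply $\rM$. On a conclusion of $\rC$,
it amounts to a change of $\Gamma$ unless it contracts two copies of some
$\ell$ in $\Sigma$. In that case, contract the smaller formula $c(\ell)$ in
the main premises and apply $\rC$ with one copy fewer.

Now consider a cut on a prime formula $P$, with result $\Theta$. If a
removed formula lies in the context $\Gamma$ of $\rC$, then $\Theta$ follows
by $\rC$ from the same premises. If it lies in the context of $\rM$, cut
both premises of $\rM$ against the other conclusion and reapply $\rM$. So
assume that $P=A\cto B$, and that $P$ and $\neg P$ are both principal. We
may use structural steps and cuts on $A$ and $B$ freely, as they have lower
rank. Moreover, if one of the rules is $\rM$ with principal literal $m$,
then cutting its premises against the other conclusion gives
\begin{equation}\label{eq:cross}
  \Theta,A\qquad\text{and}\qquad\Theta,c(m).
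\end{equation}

\emph{Case $\rM$ and $\rM$.} By~\eqref{eq:cross} we have $\Theta,B$ and
$\Theta,\neg B$. Cut on $B$ and contract.

\emph{Case $\rC$ and $\rC$.} Let the principal parts be $\Sigma_1,P$ and
$\Sigma_2,\neg P$. Then $\Sigma=\Sigma_1,\Sigma_2$ is contained in $\Theta$.
It is suitable, since $\Sigma_2$ has a positive member and, without $\CEM$,
$\Sigma_2$ has only one and $\Sigma_1$ none. For each $\ell\in\Sigma$, both
$\neg a(\ell),A$ and $\neg A,a(\ell)$ are given side premises, so cuts on
$A$ yield all side premises for $\Sigma$. A cut on $B$ between the main
premises for $P$ and $\neg P$ yields, after contraction,
$[\neg A],c(\Sigma)$. If $\Lo$ has $\ID$, cuts on $A$ turn this into
$\neg a(\ell),c(\Sigma)$ for each $\ell\in\Sigma$. Now $\rC$ gives $\Theta$.

\emph{Case $\rM$ and $\rC$.} Let the principal parts be $m$ and
$\Sigma,m'$, where $\{m,m'\}=\{P,\neg P\}$. Cutting the main premise
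$[\neg A],c(\Sigma),c(m')$ and the side premises $\neg A,a(\ell)$
against~\eqref{eq:cross}, on $B$ and on $A$, and contracting, we get
\[ \Theta,c(\Sigma)\qquad\text{and}\qquad
   \Theta,a(\ell)\quad(\ell\in\Sigma). \]
Each $\ell\in\Sigma$ occurs in $\Theta$ and is allowed to be principal in
$\rM$: without $\CEM$, $m$ is negative, so $m'$ is the only positive member
of $\Sigma,m'$. Hence $\rM$ leads from any sequent $\Theta,\Pi,c(\ell)$ and
the weakening $\Theta,\Pi,a(\ell)$ to $\Theta,\Pi$. Removing the members of
$c(\Sigma)$ one at a time in this way gives $\Theta$.
\end{proof}

Deleting the antecedents, and the premises that introduce only antecedents,
turns the cases $\CK$ and $\CK+\MP$ of this proof into proofs for the usual
rules of $K$ and $T$.

\begin{thm}\label{thm:cond}
For each of the eight logics $\Lo$, we have $\G\Lo_g\vdash\Gamma$ iff
$\Hi\Lo\vdash\bigvee\Gamma$, and cut is admissible in $\G\Lo_g$.
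\end{thm}
\begin{proof}
We show that each of the following statements implies the next, and that the
last implies the first:
\[ \G\Lo_s\vdash\Gamma,\qquad\G\Lo_g\vdash\Gamma,\qquad
   \Hi\Lo\vdash\textstyle\bigvee\Gamma,\qquad
   \Hi\Lo_s\vdash\textstyle\bigvee\Gamma. \]
The first implication holds because the rules of $\Lo_g$ need fewer
premises.

For the second, we check that the rules of $\Lo_g$ preserve provability in
$\Hi\Lo$. In $\rC$, the side premises and $(\mathsf{RCEA})$ let us assume
that all members of $\Sigma$ have the antecedent $A=a(\ell_0)$. For each
member $\ell$ other than $\ell_0$, the formula
$\neg\ell\to(A\cto\neg c(\ell))$ is provable, by $(\mathsf{RCK})$ if $\ell$
is negative and by $\CEM$ if it is positive. The main premise says that
these $\neg c(\ell)$, together with $A$ if $\Lo$ has $\ID$, imply
$c(\ell_0)$. By $(\mathsf{RCK})$, and $\ID$ if present, the formulas
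$\neg\ell$ therefore imply $\ell_0$. For $\rM$ it suffices that
$a(\ell)\land c(\ell)\to\ell$ is provable. For negative $\ell$ this is
$\MP$. For $\ell=A\cto B$, the formula $\neg\ell$ implies $A\cto\neg B$ by
$\CEM$, and hence $A\to\neg B$ by $\MP$.

For the third, we obtain the rules and axioms of $\Lo$ in $\Hi\Lo_s$. Up to
propositional reasoning, $\rC$ yields
\[
\begin{array}{ll}
(\mathsf{RCEA}) & \text{with }\Sigma=\{\neg(A\cto B),\,A'\cto B\}
  \text{ and its mirror image},\\
(\mathsf{RCK}) & \text{with }
  \Sigma=\{\neg(A\cto B_1),\dots,\neg(A\cto B_n),\,A\cto B\},\\
(\ID) & \text{with }\Sigma=\{A\cto A\},\\
(\CEM) & \text{with }\Sigma=\{A\cto B,\,A\cto\neg B\},
\end{array}
\]
and $\rM$ yields $\MP$ with $\ell=\neg(A\cto B)$ and $\Gamma=\{\neg A,B\}$.
In each case the premises are tautologous or follow propositionally from the
premise of the Hilbert rule.

The last statement implies the first by Proposition~\ref{prop:cond} and
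Theorem~\ref{thm:hilbert}. Finally, cut is admissible in $\G\Lo_g$ because
provability in $\Hi\Lo$ is closed under propositional consequence.
\end{proof}

\section{Conclusions}

With the structural rules and cut ranked on one scale, generic modal cut
elimination reduces to the observation that a least inadmissible step must
be elementary and must have conclusions of modal rules as its premises.
Absorption therefore needs checking only for elementary steps. It must not
raise the rank, and it must cover the deletion of $\bot$; the counterexamples
show that these requirements cannot simply be left out. With them, the
criterion gives cut elimination for $K$, $T$, $K4$ and all eight conditional
logics of Pattinson and Schr\"oder.

\end{document}
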